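\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\RT{\mathbb{R}^{1+2d}_T}
\newcommand\kin{\mathrm{kin}}
\newcommand\kC{C^{2,\alpha}_{\mathrm{kin}}}
\newcommand\LC{L_\infty C^{\alpha/3,\alpha}_{x,v}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Kinetic Schauder estimates via the maximum principle]
{Global Schauder estimates for kinetic Kolmogorov-Fokker-Planck equations
via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

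\begin{abstract}
We give a short proof of the theorem of Dong and Yastrzhembskiy on global
Schauder estimates and unique solvability for kinetic Kolmogorov-Fokker-Planck
(KFP) equations with coefficients that are H\"older continuous in $x,v$ and
only measurable in time. The polynomial dependence of the constants on the
ellipticity is retained. We mollify the solution with a Gaussian whose width
shrinks as time increases. This uses up a fixed part of the diffusion, and the
weak maximum principle for the remaining degenerate operator gives the estimate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}\label{sec1}

Fix $d\ge1$ and $T\in(-\infty,\infty]$. A point of
$\RT=(-\infty,T)\times\bR^{2d}$ is written as $z=(t,x,v)$, where $x$ is the
position and $v$ is the velocity. We study the KFP equation
\begin{equation}\label{eq}
 Pu+b\cdot D_vu+(c+\lambda^2)u=f,
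\end{equation}
in which
\[
 P=Y-a^{ij}(z)D_{v_iv_j},\qquad Y=\partial_t-v\cdot D_x .
\]
Equations of this kind arise from the Langevin process and from the
linearization of the Landau equation. In the second case the ellipticity
degenerates for large velocities, so it is useful to have constants that grow
at most polynomially as it decreases.

Dong and Yastrzhembskiy \cite{DY25} proved a global Schauder estimate of this
type, in all the variables, with no regularity of the coefficients in $t$. They
also proved the corresponding solvability results. The aim of this paper is to
derive their whole theorem from the weak maximum principle. Apart from
elementary analysis, the only result used without proof is the method of
continuity.

\subsection{Notation}\label{sec1.1}
Let $\alpha\in(0,1)$ and let $G=(t_1,t_2)\times\bR^{2d}$ be a slab, possibly
unbounded in time. Unless we say otherwise, $G=\RT$. We write $\|\cdot\|$ for
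the $L_\infty(G)$ norm.

\textit{Anisotropic H\"older spaces.} Put
\begin{gather*}
 [h]_\alpha=\operatorname*{ess\,sup}_{t}\sup_{(x,v)\ne(x',v')}
 \frac{|h(t,x,v)-h(t,x',v')|}{(|x-x'|^{1/3}+|v-v'|)^\alpha},\\
 [h]_x=\sup_{t,v}\sup_{x\ne x'}
 \frac{|h(t,x,v)-h(t,x',v)|}{|x-x'|^{(2+\alpha)/3}} .
\end{gather*}
The space $\LC(G)$ consists of the measurable functions for which
$\|h\|_\alpha:=\|h\|+[h]_\alpha$ is finite.

\textit{Kinetic H\"older spaces.} Put
\begin{gather*}
 \rho(z,z')=\max\{|t-t'|^{1/2},\,|x-x'+(t-t')v'|^{1/3},\,|v-v'|\},\\
 [h]_\kin=\sup_{z\ne z'}\frac{|h(z)-h(z')|}{\rho^\alpha(z,z')},\qquad
 \|h\|_\kin=\|h\|+[h]_\kin .
\end{gather*}
Taking $t=t'$ shows that $[h]_\alpha\le[h]_\kin$. The Banach space $\kC(G)$ is
defined by the norm
\[
 \|u\|_{\kC}=\|u\|_\kin+\|Yu\|_\alpha+[D_v^2u]_\kin,
\]
where the derivatives are taken in the sense of distributions.

\textit{The fractional Laplacian.} We abbreviate $\Lambda=(-\Delta_x)^{1/3}$.
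For a Schwartz function $\phi$,
\begin{equation}\label{frac}
 \Lambda\phi(x,v)=N(d)\int_{\bR^d}
 \frac{\phi(x,v)-\phi(x+y,v)}{|y|^{d+2/3}}\,dy .
\end{equation}
For bounded $u$, the distribution $\Lambda u$ is defined by duality.

\textit{The quantities to be estimated.} For $\mu>0$, let
\begin{align*}
 \cN_0(u)&=[D_v^2u]_\kin+[\Lambda u]_\kin+[Yu]_\alpha+[u]_x,\\
 \cN_\mu(u)&=\cN_0(u)+\mu^\alpha\big(\|D_v^2u\|+\|\Lambda u\|+\|Yu\|\big)\\
 &\quad+\mu[D_vu]_\kin+\mu^{1+\alpha}\|D_vu\|
 +\mu^2[u]_\kin+\mu^{2+\alpha}\|u\| .
\end{align*}

\textbf{Convention.} We write $A\lesssim A'$ if $A\le N\delta^{-\theta}A'$ with
$N=N(d,\alpha,K)$ and $\theta=\theta(d,\alpha)>0$, where $\delta$ and $K$ are
introduced below. In particular, these constants do not depend on $L$, $T$,
$\lambda$, $\mu$, or $\tau$.

\subsection{Main result}\label{sec1.2}
\begin{assumption}\label{as1}
The matrix $a=(a^{ij})$ is measurable. There are $\delta\in(0,1)$ and $K>0$
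such that, for all $\xi\in\bR^d$,
\[
 a^{ij}\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a|\le\delta^{-1},\qquad
 [a]_\alpha\le K\delta^{-1}.
\]
\end{assumption}

\begin{assumption}\label{as2}
We have $\|b\|_\alpha+\|c\|_\alpha\le L$ for some $L>0$.
\end{assumption}

\begin{theorem}[Dong and Yastrzhembskiy \cite{DY25}]\label{main}
Let $\alpha\in(0,1)$, and suppose that Assumptions \ref{as1} and \ref{as2}
hold. There are $\theta=\theta(d,\alpha)>0$ and
$\lambda_0=\delta^{-\theta}\widetilde\lambda_0(d,\alpha,K,L)>0$ with the
following properties.

$(i)$ Every $u\in\kC(\RT)$ satisfies
\[
 \cN_0(u)\le N(d,\alpha,K,L)\,\delta^{-\theta}
 \big([Pu+b\cdot D_vu+cu]_\alpha+\|u\|\big).
\]

$(ii)$ If $\lambda\ge\lambda_0$, $u\in\kC(\RT)$, and $f$ is given by
\eqref{eq}, then
\[
 \cN_\lambda(u)\le N(d,\alpha,K)\,\delta^{-\theta}
 \big([f]_\alpha+\lambda^\alpha\|f\|\big).
\]

$(iii)$ If $\lambda\ge\lambda_0$ and $f\in\LC(\RT)$, then \eqref{eq} has exactly
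one solution in $\kC(\RT)$.

$(iv)$ Let $S<T$ be finite, $G=(S,T)\times\bR^{2d}$, $\lambda\ge0$, and
$f\in\LC(G)$. Then \eqref{eq} has exactly one solution $u\in\kC(G)$ with
$u(S,\cdot)=0$. With all norms taken over $G$,
\begin{multline*}
 \|u\|_\kin+\|D_vu\|_\kin+\|D_v^2u\|_\kin+\|\Lambda u\|_\kin+\|Yu\|_\alpha\\
 \le N(d,\alpha,K,L,T-S)\,\delta^{-\theta}\|f\|_\alpha .
\end{multline*}
\end{theorem}

\begin{remark}
In the preprint version of \cite{DY25}, the initial condition in $(iv)$ is
printed at time $0$, and the range of $\lambda$ is not specified. We impose the
condition at the initial time $S$, and we prove the estimate uniformly in
$\lambda\ge0$.
\end{remark}

\subsection{Related works}\label{sec1.3}
We first recall the known proofs of kinetic Schauder estimates, and then the
sources of the ideas used here.

\textit{KFP equations with H\"older continuous coefficients.}
Lunardi \cite{Lu97} obtained global estimates from semigroup bounds and
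interpolation. Interior estimates are proved in \cite{Ma97,DFP06,HS20}. Imbert
and Mouhot \cite{IM21} follow Safonov's method, and Loher \cite{Lo23} follows
Campanato's. For nonlocal equations, Hao, Wu, and Zhang \cite{HWZ20} combine
Littlewood-Paley theory with the heat kernel of a frozen operator.

\textit{KFP equations with coefficients measurable in time.}
The proofs in \cite{CHM21,BB24,HW22} estimate the fundamental solution of an
operator with time-dependent coefficients and then perturb it. Lucertini,
Pagliarani, and Pascucci \cite{LPP23} obtain estimates in all the variables for
the Cauchy problem, for more general operators, from a fundamental solution
built by the parametrix method. The proof in \cite{DY25} uses no kernel
estimates. It rests on the Sobolev theory of \cite{DY22}, nonlocal
mean-oscillation estimates, a Campanato iteration, and Agmon's method. Dong and
Wang \cite{DW26} showed that the regularity of the data in $x$ cannot be
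dropped.

\textit{Proofs by the maximum principle.}
For nondegenerate parabolic equations, Brandt \cite{Br69} and Knerr \cite{Kn81}
derived Schauder estimates from the comparison principle. Henderson and Wang
\cite{HW22} report that they were unable to adapt Brandt's argument to the
kinetic case. The works closest to ours in structure are those of Ling and Zhao
\cite{LZ19} and Li and Zhao \cite{LZ26} on nonlocal equations. They apply a
maximum principle to each Littlewood-Paley block and estimate a commutator.
Their gain of regularity comes from a lower bound for the operator at a maximum
point of a frequency-localized function.

\textit{Other ideas that we borrow.}
Measuring H\"older norms by the derivatives of a mollification is classical
\cite[Chapter V]{St70}, and Trudinger \cite{Tr86} based a proof of the Schauder
estimates on it. Krylov and Priola \cite{KP17} showed that adding a nonnegative
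time-dependent diffusion does not change the Schauder constant; see \cite{MMP21}
for Kolmogorov operators. Following a solution under a semigroup whose
parameter runs backward is the usual device behind Duhamel's formula and the
Bakry-\'Emery calculus \cite{BGL14}. Our mollifier is Kolmogorov's kernel
\cite{Ko34}, and the vector field $D_v+\tau D_x$ is the familiar generator of
its Galilean symmetry.

\subsection{Novelties of the present work}\label{sec1.4}
Only the proof is new. Its main step is Proposition \ref{prop1}, where the gain
of regularity comes from letting the scale of mollification move with time. We
have not seen this argument in the literature. It applies directly to the
operator with variable coefficients. We therefore need no model equation with
coefficients $a(t)$, no localization, no $L_2$ theory, and no iteration. The
parameter $\lambda$ and the operator $\Lambda$ are covered by the same
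computation. Unlike \cite{DY25}, we do use one explicit Gaussian, but all we
need from it is its decay, its scaling, and the two identities \eqref{ids}.

\subsection{Strategy of the proof}\label{sec1.5}
Suppose that $b$, $c$, and $\lambda$ vanish. Let $\Gamma_\tau$ be the kernel of
$\partial_\tau+v\cdot D_x-\delta\Delta_v$, and let $u_\tau=\Gamma_\tau*u$, the
convolution being in $(x,v)$. Then
\[
 (Y-\partial_\tau)u_\tau=\Gamma_\tau*(Y-\delta\Delta_v)u .
\]
Thus the part $\delta\Delta_v$ of the diffusion turns into a drift in the scale
variable $\tau$. The rest of the diffusion matrix, $q=a-\delta I$, is
nonnegative. For example, $U=D_xu_\tau$ satisfies
\[
 |(Y-\partial_\tau-q^{ij}D_{v_iv_j})U|\lesssim M\tau^{(\alpha-3)/2},
 \qquad M=[Pu]_\alpha+\|D_v^2u\| .
\]
The right-hand side is integrable at $\tau=\infty$, where $U$ vanishes. So the
maximum principle gives $|U|\lesssim M\tau^{(\alpha-1)/2}$. Since
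$D_v+\tau D_x$ commutes with $Y-\partial_\tau$, the same argument bounds every
derivative of $u_\tau$ of kinetic order at least three. These bounds say that
$u$ has regularity $2+\alpha$.

\subsection{Additional notation and remarks}\label{sec1.6}
Relations that involve $Yu$, $f$, or the coefficients are understood for almost
every $t$ and all $(x,v)$.

\textit{Characteristics.} We call $h$ \emph{regular} if $h$ is bounded and
continuous, and $Yh$ is bounded and is continuous in $(x,v)$ for almost every
$t$. For such $h$,
\begin{equation}\label{char}
 h(t,x-tv,v)-h(s,x-sv,v)=\int_s^t(Yh)(\sigma,x-\sigma v,v)\,d\sigma .
\end{equation}
Indeed, $Y$ becomes $\partial_t$ in these coordinates. So \eqref{char} holds for
almost all $(x,v)$, and then for all $(x,v)$ by dominated convergence.

To pass from $z'$ to $z$, follow the characteristic through $z'$ until time $t$,
then change $x$, and then change $v$. With $r=\rho(z,z')$, this gives
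\begin{equation}\label{path}
 |h(z)-h(z')|\le|t-t'|\,\|Yh\|+r^3\|D_xh\|+r\|D_vh\| .
\end{equation}
The term $r^3\|D_xh\|$ may be replaced by $r^{2+\alpha}[h]_x$.

\textit{Velocity derivatives.} Let $u\in\kC(G)$. On any ball of radius
$\varepsilon$ in the $v$ variable, the second-order Taylor polynomial of $u$ at
the center is bounded by $\|u\|+N\varepsilon^{2+\alpha}[D_v^2u]_\kin$. Hence
\begin{equation}\label{interp}
 \|D_v^ju\|\le N(d)\big(\varepsilon^{2+\alpha-j}[D_v^2u]_\kin
 +\varepsilon^{-j}\|u\|\big),\qquad j=1,2,\quad\varepsilon>0 .
\end{equation}
In particular, $D_vu$ is a uniform limit of difference quotients of $u$. Thus
$u$ is regular, and $D_vu$ and $D_v^2u$ are bounded and continuous.

\subsection{Organization of the paper}
Section \ref{sec2} contains the maximum principle and the properties of the
mollifier. In Section \ref{sec3} we estimate the mollified solution and deduce
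H\"older bounds. Theorem \ref{main} is proved in Section \ref{sec4}.

\section{Auxiliary results}\label{sec2}

The first lemma is the usual weak maximum principle. We include the proof
because the coefficients are discontinuous in time.

\begin{lemma}\label{mp}
On $[t_1,t_2]\times\bR^{2d}$, with $t_1<t_2$ finite, consider
\[
 \cL=Y-q^{ij}D_{v_iv_j}+p\cdot D_v+p_0,
\]
where the coefficients are bounded, $q^{ij}\xi_i\xi_j\ge0$, and $p_0\ge\kappa$
for some $\kappa\in\bR$. Let $w$ be regular, with $D_vw$ and $D_v^2w$ bounded
and continuous. If $|\cL w|\le F(t)$ with $F$ continuous, then
\[
 \sup|w(t_2,\cdot)|\le e^{-\kappa(t_2-t_1)}\sup|w(t_1,\cdot)|
 +\int_{t_1}^{t_2}e^{-\kappa(t_2-t)}F(t)\,dt .
\]
\end{lemma}

\begin{proof}
Passing to $e^{\kappa t}w$, we may take $\kappa=0$. If $C$ is large, the
function $\Phi=e^{C(t-t_1)}(1+|x|^2+|v|^2)$ satisfies $\cL\Phi\ge1$. For
$\varepsilon>0$, put
\[
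 h=w-\varepsilon\Phi-\sup|w(t_1,\cdot)|-\int_{t_1}^tF(s)\,ds,
\]
so that $\cL h\le-\varepsilon$.

Suppose that $h$ is positive somewhere. Then it attains a positive maximum at a
point $z_*$ with $t_*>t_1$, and there $D_vh=0$ and $D_v^2h\le0$. The
coefficients are bounded and $h,D_vh,D_v^2h$ are continuous. Therefore, near
$z_*$,
\[
 Yh=\cL h+q^{ij}D_{v_iv_j}h-p\cdot D_vh-p_0h\le-\varepsilon/2 .
\]
By \eqref{char}, $h$ strictly decreases along the characteristic arriving at
$z_*$, which is a contradiction. Hence $h\le0$. Let $\varepsilon\to0$, and
repeat the argument for $-w$.
\end{proof}

For $\tau>0$, let
\[
 \Gamma_\tau(x,v)=\Big(\frac{\sqrt3}{2\pi\delta\tau^2}\Big)^{d}
 \exp\Big(-\frac{3|x-\tau v/2|^2}{\delta\tau^3}-\frac{|v|^2}{4\delta\tau}\Big),
 \qquad Z=D_v+\tau D_x .
\]
This is the probability density with Fourier transform
$\exp(-\delta\int_0^\tau|\eta+s\xi|^2\,ds)$, where $\xi$ and $\eta$ are dual to
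$x$ and $v$. Applying $\partial_\tau$ and $\partial_\tau-\xi\cdot D_\eta$ to the
Fourier transform, we find
\begin{equation}\label{ids}
 \partial_\tau\Gamma_\tau=\delta Z^2\Gamma_\tau,\qquad
 (\partial_\tau+v\cdot D_x-\delta\Delta_v)\Gamma_\tau=0,
\end{equation}
where $Z^2=\sum_iZ_i^2=\Delta_v+2\tau D_x\cdot D_v+\tau^2\Delta_x$. We write
$u_\tau=\Gamma_\tau*u$ for the convolution in $(x,v)$ at a fixed time. If
$u\in\kC(\RT)$, then $u_\tau\to u$ uniformly as $\tau\to0$.

\begin{definition}
Let $\beta,\gamma$ be multi-indices and $\iota\in\{0,1\}$. We call
$Z^\beta D_x^\gamma\Lambda^\iota$ a \emph{monomial of order}
$|\beta|+3|\gamma|+2\iota$. An \emph{operator of order $n$} is a linear
combination, with numerical coefficients, of terms $\tau^jB$, where $j\ge0$ and
$B$ is a monomial of order $n+2j$.
\end{definition}

Thus $Z_i$ and $D_{v_i}=Z_i-\tau D_{x_i}$ have order $1$, $\Lambda$ has order
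$2$, and $D_{x_i}$ has order $3$. Composing with $Z_i$, $D_{v_i}$, or $D_{x_i}$
raises the order by $1$, $1$, or $3$. In an estimate for an operator $B$, the
constants $N$ and $\theta$ may also depend on $B$. This is harmless, because
only a finite list of operators, depending on $d$, is ever used.

\begin{lemma}\label{ker}
Let $B$ be a monomial of order $n\ge1$, and let $k_\tau=B\Gamma_\tau$.

$(i)$ We have $\int k_\tau\,dx\,dv=0$, and
\[
 \int|k_\tau|\,(|x|^{1/3}+|v|)^{\sigma}\,dx\,dv\lesssim\tau^{(\sigma-n)/2},
 \qquad\sigma\in\{0,\alpha\}.
\]

$(ii)$ If $u\in\kC(\RT)$, then $U(\tau,z)=(k_\tau*u)(z)=Bu_\tau(z)$ satisfies
\[
 (Y-\partial_\tau)U=k_\tau*(Yu-\delta\Delta_vu).
\]
\end{lemma}

\begin{proof}
$(i)$ The substitution $x=\delta^{1/2}\tau^{3/2}x'$,
$v=\delta^{1/2}\tau^{1/2}v'$ reduces the claim to the case $\delta=\tau=1$, at
the cost of a factor at most $\delta^{-n/2}$. If $\iota=0$, then $k_1$ is a
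derivative of a Schwartz function, and the claim is clear.

Otherwise $k_1=\Lambda\phi$ with $\phi$ Schwartz, and we use \eqref{frac}. The
function $\phi-\phi(\cdot+y,\cdot)$ has integral zero. Its $L_1$ norm with
weight $1+|x|^{\alpha/3}+|v|^\alpha$ is at most $N\min\{|y|,|y|^{\alpha/3}\}$,
which is integrable against $|y|^{-d-2/3}\,dy$.

$(ii)$ The operators $Z$, $D_x$, and $\Lambda$ commute with
$\partial_\tau+v\cdot D_x-\delta\Delta_v$. So by \eqref{ids},
\begin{equation}\label{keq}
 \partial_\tau k_\tau+v\cdot D_xk_\tau=\delta\Delta_vk_\tau .
\end{equation}
As in $(i)$, each term here is integrable. With
$\widetilde u(t,x,v)=u(t,x-tv,v)$, a change of variables gives
\[
 U(\tau,t,x-tv,v)=\int k_\tau(x'-tv',v')\,\widetilde u(t,x-x',v-v')\,dx'\,dv' .
\]
Differentiating in $t$ with the help of \eqref{char}, we get
$YU=k_\tau*Yu-(v\cdot D_xk_\tau)*u$. Now subtract
$\partial_\tau U=(\partial_\tau k_\tau)*u$, use \eqref{keq}, and move $\Delta_v$
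onto $u$.
\end{proof}

\section{Estimates for the mollified solution}\label{sec3}

Throughout this section Assumption \ref{as1} is in force, $u\in\kC(\RT)$, and
$\lambda\ge0$. We set
\begin{equation}\label{M}
 g=Pu+\lambda^2u,\qquad M=[g]_\alpha+\|D_v^2u\| .
\end{equation}
The number $M$ is finite by \eqref{interp}.

\begin{proposition}\label{prop1}
If $B$ is an operator of order $n$ and $\tau>0$, then
\begin{align}
 \|Bu_\tau\|&\lesssim M\tau^{(2+\alpha-n)/2}&&\text{for }n\ge3,\label{key1}\\
 \lambda^2\|Bu_\tau\|+\|YBu_\tau\|&\lesssim M\tau^{(\alpha-n)/2}
 &&\text{for }n\ge1.\label{key2}
\end{align}
\end{proposition}

\begin{proof}
By the definition of the order, it suffices to consider monomials. Let $B$ be a
monomial of order $n\ge1$, and let $k_\tau$ and $U$ be as in Lemma \ref{ker}.

\textbf{Step 1: the equation for $U$.} The matrix $q=a-\delta I$ is nonnegative,
and
\[
 Yu-\delta\Delta_vu=g-\lambda^2u+q^{ij}D_{v_iv_j}u .
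\]
Hence Lemma \ref{ker} $(ii)$ gives
\begin{equation}\label{Ueq}
 (Y-\partial_\tau-q^{ij}D_{v_iv_j}+\lambda^2)U=R .
\end{equation}
Here, since $k_\tau$ has integral zero, we can write
\[
 R(\tau,z)=\int k_\tau(x-x',v-v')\Big(g(z')-g(z)
 +\big(a^{ij}(z')-a^{ij}(z)\big)D_{v_iv_j}u(z')\Big)\,dx'\,dv'
\]
with $z'=(t,x',v')$. By Lemma \ref{ker} $(i)$,
\begin{equation}\label{R}
 |R|\lesssim M\tau^{(\alpha-n)/2}.
\end{equation}

\textbf{Step 2: the maximum principle.} Fix $\tau>0$ and $t_2<T$. For
$t\le t_2$, put
\[
 w(t,x,v)=U(\tau+t_2-t,\,t,x,v).
\]
The functions $D_v^jw=k_{\tau+t_2-t}*D_v^ju$, $j=0,1,2$, are bounded and
continuous. Moreover $Yw$ is the value of $(Y-\partial_\tau)U$ at the same
point, so $w$ is regular by Lemma \ref{ker} $(ii)$. By \eqref{Ueq} and
\eqref{R},
\[
 |(Y-q^{ij}D_{v_iv_j}+\lambda^2)w|\lesssim M(\tau+t_2-t)^{(\alpha-n)/2}.
\]
We apply Lemma \ref{mp} on $[t_1,t_2]$ and let $t_1\to-\infty$. The initial term
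disappears, because $|w(t_1,\cdot)|\lesssim(\tau+t_2-t_1)^{-n/2}\|u\|$. Since
$t_2$ is arbitrary, we obtain
\begin{equation}\label{integral}
 \|Bu_\tau\|\lesssim M\int_0^\infty e^{-\lambda^2s}(\tau+s)^{(\alpha-n)/2}\,ds .
\end{equation}
If $n\ge3$, then $(\alpha-n)/2<-1$, and dropping the exponential gives
\eqref{key1}. If $n\ge1$, replacing $\tau+s$ by $\tau$ gives the bound for
$\lambda^2\|Bu_\tau\|$.

\textbf{Step 3: the transport term.} By \eqref{Ueq},
\[
 YU=\partial_\tau U+q^{ij}D_{v_iv_j}U-\lambda^2U+R .
\]
The last two terms have already been estimated. By \eqref{ids},
$\partial_\tau U=(\partial_\tau B+\delta BZ^2)u_\tau$. Since
$\partial_\tau Z=D_x$, the operators $\partial_\tau B$, $BZ^2$, and
$D_{v_iv_j}B$ all have order $n+2\ge3$. So \eqref{key1} bounds the first two
terms, and \eqref{key2} follows.
\end{proof}

It remains to translate these bounds into H\"older norms. No further use is made
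of the maximum principle in this section.

\begin{proposition}\label{prop2}
We have $\cN_0(u)\lesssim M$. Furthermore, if $\mu>0$ and
$E=M+\mu^{2+\alpha}\|u\|$, then
\begin{gather}
 \mu^\alpha\big(\|D_v^2u\|+\|\Lambda u\|\big)+\mu^{1+\alpha}\|D_vu\|
 +\mu[D_vu]_\kin+\mu^2[u]_\alpha\lesssim E,\label{low1}\\
 \mu^2[u]_\kin\lesssim E+\mu^\alpha\|Yu\| .\label{low2}
\end{gather}
\end{proposition}

\begin{proof}
Given two distinct points $z,z'$, we always write $r=\rho(z,z')$.

\textit{Estimate of $D_v^2u$ and $\Lambda u$.} Let $A$ be one of $D_{v_i}$,
$D_{v_iv_j}$, $\Lambda$, and let $m\in\{1,2\}$ be its order. By \eqref{ids} and
\eqref{key1},
\[
 \|\partial_\tau Au_\tau\|=\delta\|AZ^2u_\tau\|\lesssim M\tau^{(\alpha-m)/2},
\]
which is integrable at $\tau=0$. Hence $Au_\tau$ converges uniformly as
$\tau\to0$. The limit is $Au$, because $u_\tau\to u$ uniformly. Thus
\begin{equation}\label{approx}
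 \|Au-Au_\tau\|\lesssim M\tau^{(2+\alpha-m)/2}.
\end{equation}
Take $\tau=r^2$ and apply \eqref{path} to $Au_\tau$. We bound $YAu_\tau$ by
\eqref{key2} and $D_xAu_\tau$ by \eqref{key1}. Together with \eqref{approx},
this yields
\begin{equation}\label{incr}
 |Au(z)-Au(z')|\lesssim Mr^{2+\alpha-m}+r\|D_vAu_{r^2}\| .
\end{equation}
If $m=2$, the last term is $\lesssim Mr^\alpha$ by \eqref{key1}. Therefore
$[D_v^2u]_\kin+[\Lambda u]_\kin\lesssim M$.

\textit{Estimate of $Yu$.} By \eqref{ids} and \eqref{key2}, for $\tau=r^2$,
\begin{gather*}
 \lambda^2\|u-u_\tau\|\le\lambda^2\int_0^\tau\|\partial_su_s\|\,ds
 \lesssim Mr^\alpha,\\
 \lambda^2\big(r^3\|D_xu_\tau\|+r\|D_vu_\tau\|\big)\lesssim Mr^\alpha .
\end{gather*}
So \eqref{path} with $t=t'$ gives $\lambda^2[u]_\alpha\lesssim M$. Since
$Yu=g+a^{ij}D_{v_iv_j}u-\lambda^2u$, we conclude that $[Yu]_\alpha\lesssim M$.

\textit{Estimate of $[u]_x$.} Let $z$ and $z'$ differ only in $x$, so that
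$|x-x'|=r^3$. By \eqref{ids}, for $\tau=r^2$,
\[
 u=u_\tau-\delta\int_0^\tau\Delta_vu_s\,ds
 -\delta\int_0^\tau(2sD_x\cdot D_v+s^2\Delta_x)u_s\,ds .
\]
The increment of the first term between $z$ and $z'$ is at most
$r^3\|D_xu_\tau\|$. That of the second is at most
$\tau r^\alpha[\Delta_vu]_\kin$. The third term is uniformly
$\lesssim M\int_0^\tau s^{\alpha/2}\,ds$ by \eqref{key1}. All three bounds are
$\lesssim Mr^{2+\alpha}$. Hence $[u]_x\lesssim M$, and we have proved that
$\cN_0(u)\lesssim M$.

\textit{Estimate of the lower-order quantities.} Lemma \ref{ker} $(i)$ gives
$\|Au_\tau\|\lesssim\tau^{-m/2}\|u\|$. Taking $\tau=\mu^{-2}$ in \eqref{approx},
we get $\|Au\|\lesssim\mu^{m-2-\alpha}E$. This proves the three $L_\infty$
bounds in \eqref{low1}.

If $r\ge1/\mu$, then for $j=0,1$,
\[
 |D_v^ju(z)-D_v^ju(z')|\le2\|D_v^ju\|\lesssim r^\alpha\mu^{j-2}E .
\]
If $r<1/\mu$, then \eqref{incr} with $m=1$ and \eqref{path} give
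\begin{align*}
 |D_vu(z)-D_vu(z')|&\lesssim Mr^{1+\alpha}+r\|D_v^2u\|
 \lesssim r^\alpha\mu^{-1}E,\\
 |u(z)-u(z')|&\le|t-t'|\,\|Yu\|+r^{2+\alpha}[u]_x+r\|D_vu\|\\
 &\lesssim|t-t'|\,\|Yu\|+r^\alpha\mu^{-2}E .
\end{align*}
Here $|t-t'|\le r^\alpha\mu^{\alpha-2}$ in general, and $t=t'$ when we estimate
$[u]_\alpha$. This proves \eqref{low1} and \eqref{low2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

All the estimates in the theorem are special cases of the next lemma, combined
with a bound for $\|u\|$.

\begin{lemma}\label{apriori}
Under Assumptions \ref{as1} and \ref{as2}, there is a number
$\lambda_0\ge2(1+L)$ of the form
$\delta^{-\theta(d,\alpha)}\widetilde\lambda_0(d,\alpha,K,L)$ with the following
property. If $\lambda\ge0$, $\mu\ge\lambda_0$, $u\in\kC(\RT)$, and $f$ is given
by \eqref{eq}, then
\begin{align}
 \cN_0(u)&\lesssim[f]_\alpha+\mu^{2+\alpha}\|u\|,\label{ap1}\\
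 \cN_\mu(u)&\lesssim[f]_\alpha+\mu^\alpha\|f\|
 +\mu^\alpha(\lambda^2+\mu^2)\|u\| .\label{ap2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu\ge1$, and let $M$ and $E$ be as in Section \ref{sec3}. We have
$g=f-b\cdot D_vu-cu$. So by \eqref{low1},
\begin{align*}
 M&\le[f]_\alpha+\|D_v^2u\|+L\big(\|D_vu\|_\alpha+\|u\|_\alpha\big)\\
 &\le[f]_\alpha+N_1\delta^{-\theta_1}(1+L)\mu^{-\alpha}E,
\end{align*}
where $N_1=N_1(d,\alpha,K)\ge1$ and $\theta_1=\theta_1(d,\alpha)>0$. Set
$\lambda_0=(2N_1\delta^{-\theta_1}(1+L))^{1/\alpha}$. For $\mu\ge\lambda_0$ the
last term is at most $E/2$. Since $E$ is finite, it follows that
\[
 E\le2[f]_\alpha+2\mu^{2+\alpha}\|u\| .
\]
Proposition \ref{prop2} now gives \eqref{ap1}. Next, the equation, \eqref{low1},
and the inequality $L\le\mu$ imply
\[
 \mu^\alpha\|Yu\|\lesssim\mu^\alpha\big(\|f\|+\lambda^2\|u\|\big)+E .
\]
Proposition \ref{prop2} also says that
$\cN_\mu(u)\lesssim E+\mu^\alpha\|Yu\|$, and \eqref{ap2} follows.
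\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\lambda_0$ from Lemma \ref{apriori}. Since $\delta<1$, increasing
$\theta$ only weakens the assertions. So at the end we may replace all the
exponents by the largest one.

\textbf{Proof of $(i)$.} Use \eqref{ap1} with $\lambda=0$ and $\mu=\lambda_0$.

\textbf{Proof of $(ii)$.} For $\lambda\ge\lambda_0$ we have
$c+\lambda^2\ge\lambda^2/2$. Lemma \ref{mp} with $\kappa=\lambda^2/2$ and
$t_1\to-\infty$ gives
\begin{equation}\label{sup}
 \lambda^2\|u\|\le2\|f\| .
\end{equation}
Now use \eqref{ap2} with $\mu=\lambda$.

\textbf{Proof of $(iii)$.} Uniqueness follows from \eqref{sup}. For existence,
let $\cL_1$ be the operator on the left-hand side of \eqref{eq}, and put
\[
 \cL_0=Y-\delta\Delta_v+\lambda^2,\qquad
 \cL_s=(1-s)\cL_0+s\cL_1,\quad s\in[0,1].
\]
By \eqref{interp} and \eqref{low1}, these operators are bounded from $\kC(\RT)$
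to $\LC(\RT)$. Their coefficients satisfy Assumptions \ref{as1} and \ref{as2}
with the same $\delta$, $K$, and $L$. Hence $(ii)$ gives
$\|u\|_{\kC}\le C\|\cL_su\|_\alpha$ with $C$ independent of $s$. Under these
conditions, the method of continuity \cite[Theorem 5.2]{GT01} states that
$\cL_1$ is onto if $\cL_0$ is. It remains to solve $\cL_0u=f$.

Suppose first that all the $(x,v)$-derivatives of $f$ are bounded, and define
\[
 u(t,x,v)=\int_0^\infty e^{-\lambda^2\tau}f_\tau(t-\tau,x+\tau v,v)\,d\tau,
 \qquad f_\tau=\Gamma_\tau*f .
\]
Under the integral sign, $D_v$ acts on $f_\tau$ as $Z$. Thus all the
$(x,v)$-derivatives of $u$ are bounded. Moreover,
\[
 u(t,x-tv,v)=\int_{-\infty}^te^{-\lambda^2(t-s)}f_{t-s}(s,x-sv,v)\,ds .
\]
We differentiate in $t$ and use $\partial_\tau f_\tau=\delta Z^2f_\tau$. This
gives $Yu=f-\lambda^2u+\delta\Delta_vu$. In particular, all the
$(x,v)$-derivatives of $Yu$ are bounded. Since $YD_v=D_vY+D_x$, the function
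$YD_v^2u$ is bounded as well. So $u$ and $D_v^2u$ are regular, and
$u\in\kC(\RT)$ by \eqref{path}.

For general $f\in\LC(\RT)$, let $u^{(j)}$ be the solution just constructed for
the right-hand side $f_{1/j}$. We have $\|f_{1/j}\|_\alpha\le\|f\|_\alpha$ and
$\|f_{1/j}-f\|\to0$. So $u^{(j)}$ is bounded in $\kC(\RT)$ by $(ii)$, and it
converges uniformly by \eqref{sup}. Then $D_v^2u^{(j)}$ converges uniformly by
\eqref{interp}, and so does $Yu^{(j)}$ by the equation. H\"older bounds are
preserved under uniform limits. Hence the limit belongs to $\kC(\RT)$ and solves
$\cL_0u=f$.

\textbf{Proof of $(iv)$.} Extend $f$ by zero for $t\le S$. By $(iii)$, there is
a solution $\widehat u\in\kC(\RT)$ of \eqref{eq} with $\lambda^2+\lambda_0^2$ in
place of $\lambda^2$ and $e^{-\lambda_0^2(t-S)}f$ in place of $f$. It vanishes
for $t\le S$, by \eqref{sup} applied with $S$ in place of $T$. The factor
$e^{\lambda_0^2(t-S)}$ is bounded and Lipschitz on $(-\infty,T)$. Therefore
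$u=e^{\lambda_0^2(t-S)}\widehat u$ belongs to $\kC(\RT)$, solves \eqref{eq}, and
vanishes for $t\le S$.

Now let $u\in\kC(G)$ be any solution with $u(S,\cdot)=0$. By \eqref{char},
$u(t_1,\cdot)\to0$ uniformly as $t_1\downarrow S$. So Lemma \ref{mp} with
$\kappa=\lambda^2-L$ gives
\[
 \|u\|\le\|f\|\int_0^{T-S}e^{(L-\lambda^2)s}\,ds,
\]
and hence
\[
 (1+\lambda^2)\|u\|\le(1+T-S)e^{L(T-S)}\|f\| .
\]
This proves uniqueness. Finally, apply \eqref{ap2} with $\mu=\lambda_0\ge1$ to
the solution constructed above. We get
\[
 \cN_{\lambda_0}(u)\lesssim
 \lambda_0^{2+\alpha}(1+T-S)e^{L(T-S)}\|f\|_\alpha .
\]
The left-hand side dominates all the norms in $(iv)$, and
$\lambda_0^{2+\alpha}$ has the form $N(d,\alpha,K,L)\delta^{-\theta}$. This
completes the proof.
\end{proof}

\end{document}
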